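\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\St}{\mathcal{A}}
\newcommand{\mm}{\underline{\mathfrak{m}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uT}{\underline{T}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\mmod}{/\!/}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

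\title{Tambara Functors and Homotopy Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homotopy fixed points of an $E_\infty$ ring spectrum with a group action give a Tambara functor; for the sphere, this functor is computed by the Segal conjecture. We prove a converse. Over a finite $p$-group, every complete local Tambara functor which maps to a certain finite quotient of the Burnside functor arises in this way. A similar theorem holds for the cohomology of classifying spaces with coefficients in an ordinary $E_\infty$ ring. As a consequence we determine all the Artin induction theorems that an $E_\infty$ ring can satisfy. The main tool is a Segal conjecture for commutative ring spectra built from cells. Finally, we show that realization can fail without the hypothesis on the Burnside functor.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}\label{sec:intro}

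Let $G$ be a finite group, and let $R$ be an $E_\infty$ ring spectrum with an action of $G$. The rings $\pi_0R^{hK}$, for $K\subseteq G$, are related by restrictions, transfers and norms, and they form a Tambara functor $\upi_0^hR$. We call such Tambara functors \emph{Borel}. Examples are the completed Burnside and representation rings, the Morava $E$-theory of classifying spaces, and $\pi_0$ of the higher real $K$-theories. In this paper we ask which Tambara functors are Borel.

Ullman~\cite{Ull} proved that every Tambara functor is $\upi_0$ of a \emph{genuine} commutative ring $G$-spectrum; see~\cite[Section~5.4]{Schwede} for a global version and~\cite{CHLL} for a description of all connective commutative ring $G$-spectra. In that setting the fixed point spectra are part of the data, and one can attach cells until $\upi_0$ is correct. In ours they are determined by $R$, and $\pi_0R^{hK}$ depends on all of the homotopy groups of $R$. Even for the sphere, its computation is Carlsson's theorem~\cite{Car}.

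Let $G$ be a $p$-group. Let $\uA$ be the Burnside Tambara functor, and let $\mm$ be the kernel of the map $\uA\to\underline{\Fp}$ which counts points mod $p$. The transfers of products of two elements of $\mm$ span an ideal $\mm^2$, and the quotient $\uA/\mm^2$ is finite. We call a Tambara functor \emph{complete local} if it is the inverse limit of a sequence of Tambara functors whose values are finite local rings. Maps from it to finite Tambara functors are understood to factor through a term of the sequence.

Our main theorems are proved in Section~\ref{sec:main}, and may be summarized as follows.

\begin{thm}\label{thm:A}
[\ref{thm:realize}] Every complete local Tambara functor that admits a map to $\uA/\mm^2$ is Borel.
\end{thm}

Thus \emph{every} complete local Tambara functor with a map to $\underline{\Fp}$ becomes Borel after a square zero extension by one fixed finite Mackey functor, namely $\mm/\mm^2$ (Corollary~\ref{cor:extension}).

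Next we let the action be trivial and let the group vary. The rings $R^0(BG)$ then form a global power functor in the sense of~\cite{Schwede}.

\begin{thm}\label{thm:B}
[\ref{thm:global}] Suppose a global power functor is presented by finitely many generators and relations at finite $p$-groups, and that the constant terms of the relations lie in $\mm^2$. Then there is an $E_\infty$ ring $R$ such that, on finite $p$-groups, its completion at $p$ and at the generators is $G\mapsto R^0(BG)$.
\end{thm}

Let $\mathcal{C}(R)$ be the class of finite groups $G$ such that $R^0(BG)\otimes\QQ$ is \emph{not} spanned by transfers from proper subgroups. This is the smallest class from which $R$ satisfies Artin induction. It consists of the cyclic groups of prime power order for $KU$, of abelian groups when $R$ is complex oriented~\cite{HKR}, and of all groups of prime power order for the sphere. Many more examples are computed in~\cite{MNN2}. We determine all the possibilities.

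\begin{thm}\label{thm:C}
[\ref{thm:artin}] A class of finite groups is equal to $\mathcal{C}(R)$ for some $E_\infty$ ring $R$ if and only if it consists of groups of prime power order and is closed under subgroups and quotients.
\end{thm}

For instance, there are $E_\infty$ rings whose induction theory is governed by exactly the groups of exponent dividing $p$, or the $p$-groups of nilpotency class at most $c$, or the metabelian $p$-groups.

We begin the proofs as Ullman does, by realizing a presentation with a genuine commutative ring spectrum. We do not kill its higher homotopy groups, however. Instead we show that its fixed points are already homotopy fixed points. Write $S\mmod f$ for the commutative ring $G$-spectrum obtained from the sphere by killing $f$.

\begin{thm}\label{thm:D}
[\ref{thm:cells}] If $f$ is a finite set of elements of $\mm^2$, then $S\mmod f$ satisfies the Segal conjecture: the maps $(S\mmod f)^K\to(S\mmod f)^{hK}$ are $p$-adic equivalences.
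\end{thm}

The reason is that mod $p$ homology and its Steenrod operations cannot distinguish $S\mmod f$ from a certain suspension spectrum. We show that the Segal conjecture for this suspension spectrum can be proved from that information alone.

The Segal conjecture is already known for several kinds of infinite spectra: equivariant classifying spaces~\cite{LMM}, norms of bounded below spectra~\cite{LR,BR,Nik}, and inflations of spectra whose homology is complete for the action of the Steenrod algebra~\cite{BS,Sub}. The spectra $S\mmod f$ are not of these kinds in general. Our proof rests on the work of Singer, Adams--Gunawardena--Miller~\cite{AGM}, Lannes~\cite{Lan} and Lannes--Zarati~\cite{LZ}. The algebraic step, Theorem~\ref{thm:alg}, is close in spirit to the proof of the weak Segal conjecture in~\cite{LZ} and may be known to experts; we prove it for lack of a reference. The induction on $G$ is modeled on the one used for cyclic groups in~\cite{Tsa,BBLR}.

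We do not obtain a characterization of all Borel Tambara functors. The map to $\uA/\mm^2$ in Theorem~\ref{thm:A} is not necessary, as $\underline{\Fp}$ shows. On the other hand, it cannot be replaced by a map to $\uA/\mm$.

Section~\ref{sec:alg} contains the algebra. In Section~\ref{sec:borel} we give a homological criterion for the Segal conjecture, and in Section~\ref{sec:cells} we apply it to commutative ring spectra. The main theorems follow in Section~\ref{sec:main}, and the obstructions to realization are in Section~\ref{sec:obstr}.

Throughout, $G$-spectra are genuine, $\otimes$ denotes their smash product, and all constructions are derived. A \emph{commutative ring $G$-spectrum} has all norms, as in~\cite{Ull}. Cohomology has coefficients in $\Fp$, and $\St$ is the Steenrod algebra.

\section{Unstable Modules and the Singer Construction}\label{sec:alg}

Let $P=H^*(BC_p)$. Thus $P=\Lambda(a)\otimes\Fp[x]$ with $\beta a=x$ when $p$ is odd, and $P=\mathbb{F}_2[x]$ when $p=2$. Let $\hat P=P[x^{-1}]$, and let
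\[
\res:\hat P\to\Sigma^{-1}\Fp
\]
be the $\St$-linear map which is nonzero in degree $-1$. An \emph{$\Ext$-equivalence} is a map of $\St$-modules inducing an isomorphism on $\Ext_{\St}^{*,*}(-,\Fp)$.

An \emph{unstable $P$-module} is an unstable module with an action of $P$ satisfying the Cartan formula. The functor $N\mapsto P\otimes N$ from unstable modules to unstable $P$-modules has a left adjoint $\Fix$. By adjunction, $\Fix(P\otimes N)$ is the value $TN$ of Lannes' functor. We will use the following facts. Here $V$ denotes an elementary abelian $p$-group.

\begin{enumerate}[(U1)]
\item $\Fix$ is exact and commutes with suspension \cite[Section~4.6]{Lan}.
\item If $\Gamma$ is a finite group and $\Gamma\to C_p$ is a homomorphism with kernel $N$, then $\Fix H^*B\Gamma\cong\prod_sH^*BC_N(s)$, where $s$ runs over the conjugacy classes of sections. This is the relevant component of Lannes' formula for $TH^*B\Gamma$; see \cite[Section~3.10]{Schwartz} and \cite[Section~4.5]{Lan}.
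\item Every unstable module embeds in a direct sum of modules $H^*BV\otimes J$ with $J$ finite and unstable \cite[Section~3.14]{Schwartz}.
\item If $N$ is unstable and $u<s$, then $\Ext^s_{\St}(\Sigma^{-u}N,P)=0$. Indeed, $P$ is a reduced injective unstable module, and the $s$th derived destabilization of $\Sigma^{-u}N$ is a suspension \cite[Th\'eor\`eme~2.5]{LZ} (see~\cite{Zar,Pow} for odd $p$).
\item Let $N=H^*BV$. The $\hat P$-submodule $R\subseteq\hat P\otimes N$ generated by the total Steenrod powers of elements of $N$ is closed under $\St$, and $\res\otimes1:R\to\Sigma^{-1}N$ is an $\Ext$-equivalence. This is the evaluation map of the Singer construction \cite[Theorem~1.3 and Section~2]{AGM}.
\end{enumerate}

For an unstable $P$-module $M$, the unit $M\to P\otimes\Fix M$ gives a natural map
\[
\epsilon_M:M[x^{-1}]\longrightarrow\hat P\otimes\Fix M\xrightarrow{\res\otimes1}\Sigma^{-1}\Fix M.
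\]
Let $E^{s,t}(M)$ denote the $\Ext$ groups of the mapping cone of $\epsilon_M$, and call $M$ \emph{good} if they all vanish. By (U1), short exact sequences induce long exact sequences of these groups, and sums and suspensions of good modules are good.

\begin{lem}\label{lem:V}
The module $P\otimes H^*BV$ is good.
\end{lem}
\begin{proof}
Let $N=H^*BV$, with polynomial generators $y_1,\dots,y_k$ and, when $p$ is odd, exterior generators $b_i$ such that $\beta b_i=y_i$. For $p=2$, omit $a$, $b_i$ and $w_i$ below and read $Sq^j$ for $\mathcal{P}^j$. Put
\[
z_i=y_i^p-x^{p-1}y_i,\qquad w_i=b_i-ay_i/x,\qquad\eta_i=y_i/x.
\]
Up to units of $\hat P$, the total Steenrod powers of $y_i$ and $b_i$ are $z_i$ and $w_i$. Hence $R$ is the $\hat P$-algebra generated by the $z_i$ and $w_i$. Since $\eta_i^p-\eta_i=z_i/x^p$, the ring $\hat P\otimes N$ is a free $R$-module on the monomials $\eta^I$ with $I\in\{0,\dots,p-1\}^k$. We have
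\[
\textstyle\sum_j\mathcal{P}^j\eta_i=\eta_i+z_i/(x+x^p),
\]
and $\beta\eta_i=0$ for odd $p$. Thus the filtration by degree in the $\eta_i$ is a finite filtration by $\St$-submodules, and its graded module is $\bigoplus_IR$.

The module $TN$ is the set of functions from $V=\Fp^k$ to $N$. The component of the unit at $v\in V$ is the substitution $y_i\mapsto y_i+v_ix$, $b_i\mapsto b_i+v_ia$. It fixes $R$ and sends $\eta_i$ to $\eta_i+v_i$. So for $r\in R$,
\[
\epsilon(r\eta^I)(v)=(\res\otimes1)\big(r(\eta+v)^I\big)=v^I\,(\res\otimes 1)(r)+(\text{lower degree in }v).
\]
Filter $TN$ by polynomial degree in $v$. Then $\epsilon$ preserves the filtrations, and on graded modules it is a sum of copies of the map in (U5).
\end{proof}

\begin{thm}\label{thm:alg}
For every unstable $P$-module $M$, the map $\epsilon_M$ is an $\Ext$-equivalence.
\end{thm}
\begin{proof}
First let $M=P\otimes N$ with $N$ unstable. The residue pairing identifies $\hat P/P$ with $\Sigma^{-1}P^\vee$, where $P^\vee$ is the linear dual. Therefore
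\[
\Ext^{s,t}_{\St}(\hat P/P\otimes N,\Fp)\cong\Ext^s_{\St}(\Sigma^{-t-1}N,P),
\]
which vanishes for $s>t+1$ by (U4). The same vanishing holds for $P\otimes N$ and $\Sigma^{-1}TN$, because these modules are zero in degrees below $-1$. Hence
\begin{equation}\label{eq:bound}
E^{s,t}(P\otimes N)=0\quad\text{for }s>t+2\text{ and all unstable }N.
\end{equation}

A finite unstable module $J$ has a finite filtration by suspensions of $\Fp$, so $P\otimes H^*BV\otimes J$ is good by Lemma~\ref{lem:V}. By (U3) there is an exact sequence $0\to N\to Q\to N'\to0$ of unstable modules with $P\otimes Q$ good. It gives $E^{s,t}(P\otimes N)\cong E^{s+1,t}(P\otimes N')$. Repeating this step, we eventually reach the range of~\eqref{eq:bound}. So $P\otimes N$ is good.

Now let $M$ be arbitrary, and let $M'$ be the kernel of the surjection $P\otimes M\to M$. Then $E^{s,t}(M)\cong E^{s-1,t}(M')$. These groups vanish in negative cohomological degree for every module, so by repeating the step we see that $M$ is good.
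\end{proof}

\section{Borel Complete $G$-Spectra}\label{sec:borel}

In this section $G$ is a finite $p$-group. We say that a $G$-spectrum $X$ is \emph{Borel complete at $p$} if $X^K\to X^{hK}$ is a $p$-adic equivalence for every $K\subseteq G$. This property is closed under extensions.

We start with a class of $G$-spaces. A \emph{finite groupoid} is a finite disjoint union of classifying spaces of finite groups. If $\YY$ is a finite groupoid with an action of a finite group $\Gamma$, we write $c\YY$ for the $\Gamma$-space $\Map(E\Gamma,\YY)$. Its $K$-fixed points are $\YY^{hK}$, which is again a finite groupoid. Finite $\Gamma$-sets are examples, as are the equivariant classifying spaces $B_\Gamma L=c(BL)$ of finite groups $L$.

\begin{definition}\label{def:adm}
A based $\Gamma$-space is \emph{small} if it has a finite filtration whose quotients are of the form $S^n\wedge c\YY_+$ with $n\geq0$. It is \emph{admissible} if it is a wedge of small spaces $W_i$ such that, for each subgroup $K$ and each $d$, all but finitely many of the $W_i^K$ are $d$-connected.
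\end{definition}

Let $q:\Gamma\to\Gamma/N$ be a quotient map, and let $\FF$ be the family of subgroups meeting $N$ trivially. For a based $\Gamma$-space $W$, put $q_!W=(E\FF_+\wedge W)/N$. Recall that
\begin{equation}\label{eq:fixed}
(q_!W)^K\simeq\textstyle\bigvee_s(W^{s(K)})_{hC_N(s(K))},
\end{equation}
where $s$ runs over the $N$-conjugacy classes of splittings $K\to\Gamma$ of $q$ over $K$.

\begin{lem}\label{lem:closure}
Small spaces and admissible spaces are preserved by restriction to subgroups, by smash products, by $W\mapsto W^N$ and by $q_!$.
\end{lem}
\begin{proof}
These operations preserve cofiber sequences and wedges. We have $c\YY\times c\YY'=c(\YY\times\YY')$ and $(c\YY)^N=c(\YY^{hN})$. Also $q_!(c\YY_+)\simeq c(\YY_{hN})_+$, since for $W=c\YY_+$ the right side of~\eqref{eq:fixed} is the decomposition of $(\YY_{hN})^{hK}$ according to the underlying splitting. The connectivity condition is clearly preserved by the first three operations, and by $q_!$ because of~\eqref{eq:fixed}.
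\end{proof}

\begin{lem}\label{lem:lannes}
If $W$ is an admissible $C_p$-space, then restriction to the fixed points induces an isomorphism $\Fix\tilde H^*(W_{hC_p})\cong\tilde H^*(W^{C_p})$.
\end{lem}
\begin{proof}
For $W=c\YY_+$ this is (U2), applied to the components of $\YY_{hC_p}$. By (U1) and the five lemma it holds for small spaces. For an admissible wedge, both cohomology groups are the direct sums of those of the summands, and $\Fix$ preserves sums.
\end{proof}

Next we say what it means for two $G$-spectra to have the same homology and Steenrod operations. Let $\HH=\HH_G$ be the Eilenberg--MacLane spectrum of the constant Tambara functor $\underline{\Fp}$. It is a commutative ring $G$-spectrum by \cite[Theorem~5.1]{Ull}.

\begin{definition}\label{def:approx}
We write $X\approx X'$ if there is an equivalence of $\HH$-modules $\theta:\HH\otimes X\to\HH\otimes X'$ whose base changes along the two units $\HH\to\HH\otimes\HH$ are homotopic as maps of $(\HH\otimes\HH)$-modules.
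\end{definition}

For the trivial group, the condition on $\theta$ implies that it induces a map of comodules over the dual Steenrod algebra. Clearly $\approx$ is preserved by restriction and by smashing with a fixed $G$-spectrum.

Now let $C\subseteq G$ be a central subgroup of order $p$, with quotient map $q$ and family $\FF$ as above. For a $G$-spectrum $X$ put $q_!X=(E\FF_+\wedge X)^C$. By the Adams isomorphism, $q_!\Sigma^\infty W\simeq\Sigma^\infty q_!W$. Since $\FF$ is also the family of subgroups not containing $C$, there is a cofiber sequence of $G/C$-spectra
\begin{equation}\label{eq:isotropy}
q_!X\to X^C\to\Phi^CX.
\end{equation}

\begin{lem}\label{lem:approx}
If $X\approx X'$, then $\Phi^CX\approx\Phi^CX'$ and $q_!X\approx q_!X'$.
\end{lem}
\begin{proof}
The spectrum $\Phi^C\HH_G$ is connective. Its $\upi_0$ is $\underline{\Fp}$, because all proper transfers vanish in $\underline{\Fp}$. So truncation is a map of commutative algebras $\rho:\Phi^C\HH_G\to\HH_{G/C}$. The functor $\Phi^C$ is symmetric monoidal, and we obtain the first relation by applying it to $\theta$ and changing base along $\rho$.

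The equivalence $\HH_{G/C}\simeq(\HH_G)^C$ is adjoint to a map of commutative algebras $q^*\HH_{G/C}\to\HH_G$. This map is an equivalence on each subgroup in $\FF$, and hence after smashing with $E\FF_+$. The projection formula now gives $q_!(\HH_G\otimes X)\simeq\HH_{G/C}\otimes q_!X$, naturally for maps of $\HH_G$-modules. The same holds with $\HH\otimes\HH$ in place of $\HH$, compatibly with both units. Thus $q_!\theta$ gives the second relation.
\end{proof}

\begin{prop}\label{prop:cp}
Let $X$ be a bounded below $C_p$-spectrum such that $X\approx\Sigma^\infty W$ for an admissible $W$. Then $X$ is Borel complete at $p$.
\end{prop}
\begin{proof}
Write $\Phi=\Phi^{C_p}$, and let $\lambda$ be a faithful complex character. For a $C_p$-spectrum $Z$ put $Z[k]=\Sigma(S^{-k\lambda}\otimes Z)_{hC_p}$. The boundary map in the isotropy sequence of $S^{-k\lambda}\otimes Z$ is a natural map $\gamma_k:\Phi Z\to Z[k]$. The limit of these is the canonical map $\Phi Z\to Z^{tC_p}$ \cite[Section~16]{GM}, and $Z$ is Borel complete at $p$ exactly when that map is a $p$-adic equivalence.

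For a tower of bounded below spectra with homology of finite type, the inverse limit of the Adams spectral sequences converges strongly to the homotopy of the $p$-completed limit. Its $E_2$-term is $\Ext$ of the colimit of the cohomology groups \cite[Proposition~2.2]{LR}. It therefore suffices to show that the homology of $X$ and $\Phi X$ has finite type and that
\[
\gamma_X^*:\textstyle\colim_kH^*(X[k])\to H^*(\Phi X)
\]
is an $\Ext$-equivalence.

First consider $X'=\Sigma^\infty W$, and let $M=\tilde H^*(W_{hC_p})$. By the Thom isomorphism, the source of $\gamma_{X'}^*$ is $\Sigma M[x^{-1}]$. For the sphere, $\gamma^*$ is the residue, up to a unit. By naturality for the inclusion $W^{C_p}\to W$, the map $\gamma_{X'}^*$ is therefore restriction to the fixed points followed by the residue. By Lemma~\ref{lem:lannes} this is $\Sigma\epsilon_M$, which is an $\Ext$-equivalence by Theorem~\ref{thm:alg}.

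It remains to show that $\gamma_X^*$ and $\gamma_{X'}^*$ are isomorphic maps of $\St$-modules. The underlying spectrum of $\HH$ is $H\Fp$ with trivial action. Hence $\theta$ induces compatible equivalences
\[
\theta_k:H\Fp\otimes X[k]\to H\Fp\otimes X'[k].
\]
Base change along $\rho:\Phi\HH\to H\Fp$ gives an equivalence
\[
\bar\theta:H\Fp\otimes\Phi X\to H\Fp\otimes\Phi X'.
\]
These maps inherit the condition of Definition~\ref{def:approx}, so they respect Steenrod operations. They also give the finite type statements.

We must check that they commute with $\gamma_k$. The map of commutative algebras from the inflation of $H\Fp$ to $\HH$ induces a map $i:H\Fp\to\Phi\HH$. By naturality, $H\Fp\otimes\gamma_k$ is the composite
\[
H\Fp\otimes\Phi X\xrightarrow{i\otimes1}\Phi(\HH\otimes X)\xrightarrow{\gamma_k}(\HH\otimes X)[k]\simeq H\Fp\otimes X[k].
\]
The second map commutes with $\theta$, again by naturality. For the first, apply $\Phi$ to the homotopy of Definition~\ref{def:approx} and change base along
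\[
(\mathrm{id},i\rho):\Phi\HH\otimes\Phi\HH\to\Phi\HH.
\]
We find that $\Phi\theta$ is homotopic to its own base change along $i\rho$, which is the base change of $\bar\theta$ along $i$. Hence $\Phi\theta\circ(i\otimes1)\simeq(i\otimes1)\circ\bar\theta$, as required.
\end{proof}

\begin{thm}\label{thm:segal}
Let $G$ be a finite $p$-group, and let $X$ be a bounded below $G$-spectrum such that $X\approx\Sigma^\infty W$ for an admissible $G$-space $W$. Then $X$ is Borel complete at $p$.
\end{thm}
\begin{proof}
We use induction on the order of $G$, the trivial group being clear. The hypothesis passes to subgroups, so we need only consider $X^G\to X^{hG}$. Choose a central subgroup $C$ of order $p$. By Lemmas~\ref{lem:closure} and~\ref{lem:approx}, the $G/C$-spectra $q_!X$ and $\Phi^CX$ satisfy the hypothesis, so they are Borel complete at $p$. By~\eqref{eq:isotropy}, so is $X^C$. Thus the first map in
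\[
X^G=(X^C)^{G/C}\to(X^C)^{hG/C}\to(X^{hC})^{hG/C}=X^{hG}
\]
is a $p$-adic equivalence. The second is one by Proposition~\ref{prop:cp}.
\end{proof}

\emph{Remark:} The case $W=S^0$ is Carlsson's theorem for $p$-groups, which we have not used.

\section{Attaching Cells to Commutative Ring Spectra}\label{sec:cells}

We continue to assume that $G$ is a finite $p$-group. Let
\[
\CC(X)=\textstyle\bigvee_{j\geq0}D_jX,\qquad D_jX=(E_G\Sigma_j)_+\wedge_{\Sigma_j}X^{\otimes j},
\]
be the free commutative ring $G$-spectrum on $X$. Let $\CC_{\leq n}(X)$ be its quotient by the ideal $\bigvee_{j>n}D_jX$. Given a commutative ring $G$-spectrum $B$ and a map $r:Y\to B$, we write
\[
B\mmod r=B\otimes_{\CC(Y)}S,
\]
where $\CC(Y)\to S$ is the augmentation. If $B$ and $Y$ are connective, then $\upi_0(B\mmod r)$ is the quotient of $\upi_0B$ by the Tambara ideal generated by the image of $\upi_0Y$ \cite[Proposition~3.6 and Section~5]{Ull}.

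Let $\iota:I\to S$ be the fiber of $S\to\HH$. Then $I$ is connective with $\upi_0I=\mm$, so the image of $\upi_0(I\otimes I)$ in $\uA$ is $\mm^2$. This is a Tambara ideal, by the distributive law and the multiplicativity of norms. We say that a map $f:Y\to S$ has \emph{filtration two} if it factors through $\iota\otimes\iota:I\otimes I\to S$.

\begin{lem}\label{lem:untwist}
If $f:Y\to S$ has filtration two, then $S\mmod f\approx\CC(\Sigma Y)$.
\end{lem}
\begin{proof}
Let $B$ be a commutative ring $G$-spectrum. A null homotopy of $Y\to S\to B$ is a path between the two ring maps $\CC(Y)\to B$ given by $f$ and by $0$. It therefore determines an equivalence of $B$-algebras
\[
B\otimes(S\mmod f)\simeq B\otimes(S\mmod0)=B\otimes\CC(\Sigma Y).
\]
This equivalence is natural in $B$, and up to homotopy it depends only on the homotopy class of the path.

Write $f=\iota\circ(1\otimes\iota)\circ g$ with $g:Y\to I\otimes I$. The canonical null homotopy of $I\to\HH$ gives one of $Y\to\HH$, and hence an equivalence $\theta$. We must show that the two resulting null homotopies of $Y\to\HH\otimes\HH$ agree. The two null homotopies of $I\to\HH\otimes\HH$ differ by a map $\delta:\Sigma I\to\HH\otimes\HH$. Those for $Y$ then differ by $\delta\circ\Sigma(1\otimes\iota)\circ\Sigma g$, which is the composite
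\[
\Sigma Y\xrightarrow{\Sigma g}\Sigma I\otimes I\xrightarrow{\delta\otimes1}\HH\otimes\HH\otimes I\xrightarrow{1\otimes\iota}\HH\otimes\HH.
\]
The last map is null, since $\HH\to\HH\otimes\HH$ is a split monomorphism.
\end{proof}

By a \emph{wedge of cells} we mean a $G$-spectrum $\bigvee_i\Sigma^\infty S^{n_i}\wedge(c\YY_i)_+$, where $n_i\geq0$ and each integer occurs as $n_i$ only finitely often.

\begin{lem}\label{lem:powers}
Let $Y$ be a wedge of cells and $\YY$ a finite groupoid with $G$-action. Then $\CC(\Sigma Y)$ and $D_j(\Sigma^\infty c\YY_+)$ are suspension spectra of admissible $G$-spaces.
\end{lem}
\begin{proof}
Let $q:G\times\Sigma_j\to G$ be the projection. The $(G\times\Sigma_j)$-spaces $(c\YY)^j$ and $c(\YY^j)$ have the same fixed points for subgroups meeting $\Sigma_j$ trivially. Hence $D_j(\Sigma^\infty S^n\wedge c\YY_+)$ is the suspension spectrum of
\[
q_!\big((S^n)^{\wedge j}\wedge c(\YY^j)_+\big).
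\]
The sphere $(S^n)^{\wedge j}$ is a finite $\Sigma_j$-complex, so this space is small by Lemma~\ref{lem:closure}. By~\eqref{eq:fixed}, its fixed point spaces have no reduced homology below degree $nj/|G|$, since a subgroup of $G$ acting on $j$ letters has at least $j/|G|$ orbits.

Now $\CC(\Sigma Y)$ is a wedge of smash products of such spectra, indexed by the finitely supported sequences $(j_i)$. The fixed point spaces of a summand have their cells in dimensions at least $\sum_i(n_i+1)j_i/|G|$. Only finitely many sequences keep this number below a given bound.
\end{proof}

The \emph{constant term} of a map $r:Y\to\CC(X)$ is its composite with the augmentation $\CC(X)\to S$.

\begin{thm}\label{thm:cells}
Let $X=\Sigma^\infty c\YY_+$, let $Y$ be a wedge of cells, and let $r:Y\to\CC(X)$ be a map whose constant term $f$ has filtration two. Then for every $n\geq0$ the commutative ring $G$-spectrum $\CC_{\leq n}(X)\mmod r$ is Borel complete at $p$, and its homotopy groups are finitely generated. In particular this holds for $S\mmod f$.
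\end{thm}
\begin{proof}
The fiber of $\CC_{\leq j}(X)\to\CC_{\leq j-1}(X)$ is $D_jX$, and $\CC(X)$ acts on it through the augmentation. Hence $\CC_{\leq n}(X)\mmod r$ has a finite filtration with quotients
\[
D_jX\otimes_{\CC(Y)}S\simeq D_jX\otimes(S\mmod f),\qquad0\leq j\leq n.
\]
These are connective, and by Lemma~\ref{lem:untwist} we have
\[
D_jX\otimes(S\mmod f)\approx D_jX\otimes\CC(\Sigma Y).
\]
The right side is the suspension spectrum of an admissible space, by Lemmas~\ref{lem:closure} and~\ref{lem:powers}. Theorem~\ref{thm:segal} now gives the first claim.

For the second, recall that $S\mmod f$ has an increasing filtration with quotients $D_m(\Sigma Y)$, whose connectivity tends to infinity. Suspension spectra of admissible spaces have finitely generated homotopy groups, by the tom Dieck splitting.
\end{proof}

Let $B$ be one of these spectra, and let $R$ be the $p$-completion of its underlying $E_\infty$ ring with $G$-action. The comparison map $\upi_0B\to\upi_0^hR$ is a map of Tambara functors, because the norms on both sides are induced by the multiplication $B^{\otimes L/K}\to B$. So the theorem gives
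\begin{equation}\label{eq:pi0}
\upi_0^hR\cong\upi_0B\otimes\ZZ_p,
\end{equation}
and shows that each $\pi_1R^{hK}$ is a finitely generated $\ZZ_p$-module. In particular, for a tower of such rings the $\lim^1$ terms vanish, and $\upi_0^h$ commutes with the limit.

\section{The Main Theorems}\label{sec:main}

\begin{thm}\label{thm:realize}
Let $G$ be a finite $p$-group, and let $\uT$ be a complete local Tambara functor with a map to $\uA/\mm^2$. Then there is an $E_\infty$ ring $R$ with $G$-action such that $\upi_0^hR\cong\uT$.
\end{thm}
\begin{proof}
Write $\uT=\lim\uT_k$, where the values of $\uT_k$ are finite local rings and there are compatible maps $\varepsilon_k:\uT_k\to\uA/\mm^2$. The residue fields are then $\Fp$, so these rings have $p$-power order.

Let $U_k$ be the finite $G$-set with one orbit $G/K$ for each subgroup $K$ and each element of $\ker\varepsilon_k(G/K)$, and let $X_k=\Sigma^\infty(U_k)_+$. By \cite[Theorem~4.3]{Ull}, $\upi_0\CC(X_k)$ is the free Tambara functor on these elements. Thus we have a map
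\[
\phi_k:\upi_0\CC(X_k)\to\uT_k.
\]
Its image contains $\ker\varepsilon_k$ and the image of $\uA$, so it is surjective.

The summand $\upi_0D_jX_k$ is spanned by transfers of products of norms of restrictions of generators, where the indices of the norms add up to $j$. Such a product has at least $j/|G|$ factors. Each factor maps into $\ker\varepsilon_k$, which is levelwise nilpotent. We may therefore choose an increasing sequence $n_k$ such that $\phi_k$ factors through $\upi_0\CC_{\leq n_k}(X_k)$.

The kernel of this factorization is finitely generated at each level. Choose generators, and represent them by a map $r_k:Y_k\to\CC(X_k)$, where $Y_k$ is a finite wedge of orbits. The composite $\varepsilon_k\phi_k$ kills the free generators, so it is the constant term reduced mod $\mm^2$. It also kills $r_k$. Hence the constant term of $r_k$ has filtration two. Put
\[
B_k=\CC_{\leq n_k}(X_k)\mmod r_k.
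\]
Then $\upi_0B_k\cong\uT_k$, and Theorem~\ref{thm:cells} applies to $B_k$.

The map $\uT_{k+1}\to\uT_k$ induces $U_{k+1}\to U_k$, and hence a map $\CC_{\leq n_{k+1}}(X_{k+1})\to B_k$. The latter kills $r_{k+1}$ on $\upi_0$. It therefore extends to a map $B_{k+1}\to B_k$, which induces the given map on $\upi_0$. Let $R$ be the limit of the $p$-completed underlying $E_\infty$ rings of the $B_k$. By~\eqref{eq:pi0} and the comment after it, $\upi_0^hR\cong\lim\uT_k$.
\end{proof}

\begin{cor}\label{cor:extension}
Let $\uT$ be a complete local Tambara functor with a map to $\underline{\Fp}$. Then $\uT\times_{\underline{\Fp}}\uA/\mm^2$, which is a square zero extension of $\uT$ by $\mm/\mm^2$, is Borel.
\end{cor}

We turn to trivial actions. Let $L_1,\dots,L_k$ and $K_1,\dots,K_l$ be finite $p$-groups. Let $F=\bigoplus_jF_j$ be the free global power functor on one generator at each $L_i$, graded so that the generators have degree one. Then $F_0$ is the Burnside functor. Let $r_j\in F(K_j)$. For a finite $p$-group $G$, let $J(G)\subseteq F(G)$ be the value at $G/G$ of the Tambara ideal generated by the pullbacks of the $r_j$ along all homomorphisms from subgroups of $G$.

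\begin{thm}\label{thm:global}
Suppose the component of each $r_j$ in $F_0(K_j)$ lies in $\mm^2$. Then there is a $p$-complete $E_\infty$ ring $R$ with isomorphisms
\[
R^0(BG)\cong\lim_n\big(F(G)/(F_{>n}(G)+J(G))\big)\otimes\ZZ_p
\]
for all finite $p$-groups $G$. They are compatible with restriction along all homomorphisms, with transfers and with norms.
\end{thm}
\begin{proof}
We use ultra-commutative ring spectra, for which see \cite[Chapter~5]{Schwede}. Let
\[
X=\textstyle\bigvee_i\Sigma^\infty_+B_{gl}L_i,\qquad Y=\bigvee_j\Sigma^\infty_+B_{gl}K_j.
\]
Then $\upi_0\CC(X)=F$ by \cite[Section~5.4]{Schwede}, and the $r_j$ define a map $r:Y\to\CC(X)$. Form the tower of ultra-commutative rings $B_n=\CC_{\leq n}(X)\mmod r$.

Fix $G$. The underlying commutative ring $G$-spectrum of $B_n$ is given by the same construction, with $B_GL=c(BL)$ in place of $B_{gl}L$. Its underlying $E_\infty$ ring is independent of $G$ and has trivial action. The Mackey functor $\upi_0\Sigma^\infty_+B_GK$ is spanned by transfers of pullbacks of the tautological class, so
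\[
\pi_0^GB_n=F(G)/(F_{>n}(G)+J(G)).
\]

We claim that the constant term of $r$ has filtration two as a $G$-map. Let $K=K_j$, and let $f\in\mm^2(K)$ be the constant term of $r_j$. We have $B_GK=E\FF/K$, where $\FF$ is the family of subgroups of $G\times K$ meeting $K$ trivially. The map $\Sigma^\infty_+B_GK\to S$ is adjoint to the $(G\times K)$-map
\[
\Sigma^\infty_+E\FF\to S\xrightarrow{f}S.
\]
The inflation of $f$ lies in $\mm^2(G\times K)$, so this map factors through $I_{G\times K}\otimes I_{G\times K}$. As in the proof of Lemma~\ref{lem:approx}, the map from the inflation of $I_G$ to $I_{G\times K}$ is an equivalence on the subgroups in $\FF$. Hence the factorization lifts to the inflation of $I_G\otimes I_G$, and the claim follows by adjunction.

Let $R$ be the limit of the $p$-completed underlying $E_\infty$ rings of the $B_n$. The maps $\pi_0^GB_n\to B_n^0(BG)$ commute with restrictions, transfers and norms. The result now follows from Theorem~\ref{thm:cells} and~\eqref{eq:pi0}.
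\end{proof}

For a finite group $G$, let $e_G\in A(G)\otimes\QQ$ be the idempotent whose mark is $1$ at $G$ and $0$ at the proper subgroups. It annihilates all proper transfers, and $1-e_G$ is a rational combination of proper transfers. Hence $G\in\mathcal{C}(R)$ if and only if $e_G$ is nonzero in $R^0(BG)\otimes\QQ$.

\begin{thm}\label{thm:artin}
An isomorphism closed class $\mathcal{C}$ of finite groups is $\mathcal{C}(R)$ for some $E_\infty$ ring $R$ if and only if it consists of groups of prime power order (including order one) and is closed under subgroups and quotients.
\end{thm}
\begin{proof}
For each $G$ choose a positive multiple $y_G$ of $e_G$ which lies in $A(G)$. For a nontrivial $p$-group, choose it in $p^2A(G)\subseteq\mm^2(G)$.

We first prove necessity. If the order of $G$ is not a prime power, then $y_G$ restricts to zero on every Sylow subgroup. By the transfer it is zero in the stable cohomotopy of $BG$, so $G\notin\mathcal{C}(R)$. If $G/N\notin\mathcal{C}(R)$, then $G\notin\mathcal{C}(R)$, because $e_G$ is a multiple of the inflation of $e_{G/N}$. Now suppose that $K\subseteq G$ and $K\notin\mathcal{C}(R)$. Some positive multiple $y$ of $y_K$ vanishes in $R^0(BK)$, so its norm $N_K^Gy$ vanishes in $R^0(BG)$. The mark of $N_K^Gy$ at $G$ is the mark of $y$ at $K$, which is not zero. Thus $e_G\cdot N_K^Gy$ is a nonzero multiple of $e_G$, and $G\notin\mathcal{C}(R)$.

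Conversely, let $\mathcal{C}$ be as in the statement. If it is empty, take $R=0$. Otherwise it contains the trivial group. For each prime $p$ and each $n\geq0$, let $R_{p,n}$ be the ring given by Theorem~\ref{thm:global} with no generators and with the following relations:
\begin{itemize}
\item $y_K$ for each $p$-group $K\notin\mathcal{C}$ of order at most $p^n$, and
\item $y_K$ for each group $K$ of order $p^{n+1}$.
\end{itemize}
Let $R=\prod_{p,n}R_{p,n}$, so that $R^0(BG)=\prod_{p,n}R_{p,n}^0(BG)$.

Let $G\in\mathcal{C}$ be a $p$-group, and choose $n$ with $|G|\leq p^n$. None of the groups $K$ above is a subquotient of $G$. So no subgroup of $G$ surjects onto $K$, and every pullback of $y_K$ to a subgroup of $G$ has all of its marks equal to zero. Hence $J(G)=0$ and $R_{p,n}^0(BG)=A(G)\otimes\ZZ_p$. It follows that $G\in\mathcal{C}(R)$.

Now let $G\notin\mathcal{C}$ be a $p$-group. Then $y_G$ has virtual cardinality zero, so it vanishes in $R_{\ell,n}^0(BG)=\pi_0R_{\ell,n}$ for all primes $\ell\neq p$. It vanishes in $R_{p,n}^0(BG)$ whenever $|G|\leq p^n$, by construction. For each of the finitely many remaining $n$, the group $G$ has a subgroup of order $p^{n+1}$. That subgroup is not in $\mathcal{C}(R_{p,n})$, so $y_G$ is torsion in $R_{p,n}^0(BG)$ by the first part of the proof. Therefore $y_G$ is torsion in the product, and $G\notin\mathcal{C}(R)$.
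\end{proof}

The same method shows that the degree zero Segal conjecture survives the loss of almost all of the stable stems.

\begin{cor}\label{cor:stems}
There is a $p$-complete $E_\infty$ ring $R$ such that
\begin{enumerate}[(i)]
\item the unit kills every $p$-primary element of positive degree and Adams filtration at least two, and
\item $R^0(BG)\cong A(G)\otimes\ZZ_p$ and $R^i(BG)=0$ for all $i>0$ and all finite $p$-groups $G$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $f:Y\to S$ be the wedge of all the elements in (i), and let $R$ be the $p$-completion of the $E_\infty$ ring $S\mmod f$. For each $G$, the inflation of $Y$ is a wedge of cells. The inflation of $f$ has filtration two, since the inflation of $H\Fp$ maps to $\HH$. The commutative ring $G$-spectrum obtained by killing it is connective with $\upi_0=\uA$. Now apply Theorem~\ref{thm:cells}.
\end{proof}

\section{Borel Tambara Functors vs Tambara Functors}\label{sec:obstr}

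We conclude by examining the two hypotheses of Theorem~\ref{thm:realize}. The first of them is forced.

\begin{prop}\label{prop:local}
Let $G$ be a finite $p$-group, and let $\uT$ be a levelwise finite Tambara functor with a map to $\uA/\mm^2$. Suppose that $\uT(G/e)$ is local. Then $\uT$ is Borel if and only if every $\uT(G/K)$ is local.
\end{prop}
\begin{proof}
One direction is Theorem~\ref{thm:realize}. For the other, let $\uT=\upi_0^hR$, and let $u$ be an idempotent of $\pi_0R^{hK}$. After replacing $u$ by $1-u$ if necessary, we may assume that it restricts to zero in $\pi_0R$. It then splits off a summand of $R$, as a spectrum with $K$-action, whose underlying spectrum is zero. Hence $u=0$. A nonzero finite commutative ring with no nontrivial idempotents is local.
\end{proof}

The second hypothesis cannot be weakened by one step. Hence Ullman's theorem has no unconditional analogue for homotopy fixed points, even among finite local Tambara functors.

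\begin{prop}\label{prop:counter}
Let $G=C_{p^2}$. There is a Tambara functor, with finite local values and a map to $\uA/\mm$, which is not Borel.
\end{prop}
\begin{proof}
Define
\[
\uT(G/G)=\Fp[z]/(z^3),\qquad\uT(G/C_p)=\uT(G/e)=\Fp.
\]
Let the conjugations be trivial and the proper transfers zero. Let the restrictions be the ring maps sending $z$ to $0$, and let the norms be the unit maps. When the proper transfers vanish, the distributive law says only that the norms are additive. The double coset formulas hold because $p=0$ and $b^p=b$ for $b\in\Fp$. So $\uT$ is a Tambara functor, and setting $z=0$ maps it to $\underline{\Fp}$.

Suppose that $\uT\cong\upi_0^hR$. Since $p=0$ in $\pi_0R^{hG}$, the Hopkins--Mahowald theorem gives a map of $E_2$ rings $H\Fp\to R^{hG}$ \cite[Theorem~4.18]{MNN1}. Thus $R$ is an $H\Fp$-module in spectra with $G$-action. Let $\lambda$ be a complex character of $G$ with kernel $C_p$. Its Euler class is $p$ times a generator of $H^2(BG;\ZZ)$, so it vanishes mod $p$. Consequently the map $F(S^\lambda,R)\to R$ is equivariantly null, and
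\[
\pi_0R^{hG}\to\pi_0F(S(\lambda)_+,R)^{hG}
\]
is injective. The circle $S(\lambda)$ is the union of two invariant open sets, each equivalent to $G/C_p$. The class $z$ vanishes on both of them, so $z^2$ vanishes on $S(\lambda)$. Hence $z^2=0$ in $\uT(G/G)$, which is false.
\end{proof}

The last proof shows why the square of $\mm$ appears. Killing $p$ makes a commutative ring spectrum linear over $H\Fp$, and linearity imposes relations on $\upi_0^h$ beyond those of a Tambara functor. By Theorem~\ref{thm:cells}, killing $p^2$ imposes none.

\end{document}
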